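\documentclass[11pt, a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathcal{E}}

\begin{document}

\title[The DiPerna--Majda gap problem via logarithmic cutoffs]{A short resolution of the DiPerna--Majda gap problem via logarithmic cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
DiPerna and Majda proved that approximate solutions of the $2$D Euler equations do not concentrate energy if their vorticities obey $|\omega|(Q)\lesssim[\log(1/|Q|)]^{-\alpha}$ on small cubes for some $\alpha>1$. Dom\'inguez and Spector showed that this fails at $\alpha=1$. They constructed a Cantor measure with this decay that is not in $H^{-1}_{loc}$, and steady flows with this decay whose energy concentrates on the Cantor set.

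We give a short, self-contained proof of both results from a single sequence of logarithmic cutoff functions. As test functions, the cutoffs show that the measure is not in $H^{-1}_{loc}$. As stream functions, they are the concentrating flows, and the decay of their vorticities follows from one convolution inequality. The resulting flows are smooth, and their energy densities converge exactly to the Cantor measure.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and pressure $p$ of an ideal fluid in the plane satisfy the Euler equations
\begin{equation}\label{Euler}
\partial_t u+u\cdot\nabla u=-\nabla p,\qquad \operatorname{div}u=0 .
\end{equation}
The vorticity $\omega=\operatorname{curl}u$ is called a \emph{vortex sheet} when it is a Radon measure belonging to $H^{-1}_{loc}$. To study such flows, DiPerna and Majda \cite{DM1,DM2,DM3} worked with \emph{approximate solution families}. These are divergence-free fields $u^\varepsilon$, bounded in $L^\infty_tL^2_{loc}$ and uniformly Lipschitz in time with values in a local Sobolev space of negative order, that solve \eqref{Euler} up to an error tending weakly to zero. Any $L^2$-bounded sequence of steady solutions is an example.

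Whether such a family converges strongly depends on how much vorticity can gather in a small cube. This is measured by the norms
$$
\|\omega\|_{M^{\log,\alpha}}=\sup_P\Big(1+\log_+\frac1{|P|}\Big)^{\alpha}|\omega|(P),
$$
where $P$ ranges over all cubes, which for us are closed squares with sides parallel to the axes. The basic compactness result is the following; see \cite[Theorem 3.1]{DM1} and \cite{LNT}.

\begin{thm}\label{ThmDM}
If the vorticities of an approximate solution family are bounded in $L^\infty([0,T];M^{\log,\alpha})$ for some $\alpha>1$, then a subfamily converges strongly in $L^\infty([0,T];L^2_{loc})$ to a weak solution of \eqref{Euler}.
\end{thm}

Examples of DiPerna and Majda show that the conclusion fails for $\alpha=1/2$. This left the following question.

\begin{prob}[The gap problem]\label{Gap}
Does Theorem \ref{ThmDM} hold for some $\alpha\in(\frac12,1]$?
\end{prob}

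\subsection{The main results}\hfill

Dom\'inguez and Spector \cite[Theorems 1.3 and 1.4]{DS} answered Problem \ref{Gap} in the negative. The purpose of this note is to give a simpler proof of their two theorems, for the same Cantor set and the same measure.

\begin{thm}\label{ThmA}
There are a Cantor set $E\subset[0,1]^2$ and a probability measure $\omega$ on $E$ such that $\omega\in M^{\log,1}$ and $\omega\notin H^{-1}_{loc}$.
\end{thm}

For steady fields $u_k\rightharpoonup u$ in $L^2$, the \emph{reduced defect measure} of \cite{DM3} is the set function\footnote{We drop the time variable, which would only contribute the length of the time interval as a factor. A family indexed by $\varepsilon$ is obtained by setting $u^\varepsilon=u_k$ for $\frac1{k+1}<\varepsilon\le\frac1k$.}
$$
\theta(A)=\limsup_{k\to\infty}\int_A|u_k-u|^2\,dx .
$$
The term \emph{concentration set} is applied in \cite{DS} both to open sets and to $E$, and we specify its meaning in each case. An open set $A$ is a concentration set if $u_k\not\to u$ in $L^2_{loc}(A)$, that is, if $\theta(K)>0$ for some compact $K\subset A$. A compact set $F$ is a concentration set if $\theta\not\equiv0$ and $\theta(\R^2\setminus U)=0$ for every open $U\supset F$.

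\begin{thm}[Concentration-cancellation in $M^{\log,1}$]\label{ThmB}
Let $E$ and $\omega$ be as in Theorem \ref{ThmA}. There are exact steady solutions $u_k\in C_c^\infty(\R^2;\R^2)$ of \eqref{Euler}, supported in a fixed disc, with the following properties.
\begin{enumerate}
\item[(i)] $\|u_k\|_{L^2}=1$, and the vorticities $\omega_k$ are vortex sheets of mixed sign that form a bounded set in $M^{\log,1}$.
\item[(ii)] $u_k$ converges to the trivial solution weakly in $L^2$, but not strongly.
\item[(iii)] $|u_k|^2\,dx\to\omega$ weakly as measures. For every Borel set $A$ and every cube $P$,
\begin{equation}\label{Compare}
\omega(\operatorname{int}A)\le\theta(A)\le\omega(\overline A),\qquad \theta(P)=\omega(P).
\end{equation}
An open set $A$ is a concentration set if and only if $\omega(A)>0$.
\item[(iv)] $E$ is a concentration set of Hausdorff dimension zero.
\end{enumerate}
\end{thm}

\begin{rem}
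The comparison established in \cite[Section 3.8]{DS} is $\theta(P)\approx\omega(P)$ for dyadic cubes, which \eqref{Compare} sharpens to an equality. For general open sets, the passage to compact subsets in the definition above is unavoidable. Indeed, $E$ is Lebesgue null, so every family, including that of \cite{DS}, has $\theta(\R^2\setminus E)=\theta(\R^2)$, whereas $\omega(\R^2\setminus E)=0$.
\end{rem}

\subsection{Earlier contributions}\hfill

\subsubsection{\textbf{The gap problem}}
The exponent $1/2$ is the natural one for vortex sheets of one sign, by the work of Delort \cite{Delort} and Majda \cite{Majda}. Lopes Filho, Nussenzveig Lopes and Tadmor \cite{LNT} derived Theorem \ref{ThmDM} from a compact embedding into $H^{-1}_{loc}$. Tadmor \cite{Tadmor} reached all $\alpha>1/2$ in a smaller scale of spaces, defined by packings of cubes. Dom\'inguez and Milman \cite{DMil} replaced packings by sparse families, and their theory is the starting point of \cite{DS}.

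\subsubsection{\textbf{Arrays of eddies}}
Radial eddies were used to produce concentrations by DiPerna and Majda \cite{DM1,DM2}. The idea of adding many disjoint eddies of zero circulation is due to Greengard and Thomann \cite{GT}. The idea of centring them on the generations of a Cantor set is due to \cite{DS}. We use all three. A related Cantor construction, at the exponent $1/2$, appears in the work of De Rosa and Marcotullio on Nash inequalities \cite{DRM}.

\subsubsection{\textbf{Logarithmic capacity}}
Theorem \ref{ThmA} belongs in substance to classical potential theory. Erd\H{o}s and Gillis \cite{ErG} proved that a closed linear set of finite logarithmic Hausdorff measure has capacity zero; for capacities of generalized Cantor sets see Ohtsuka \cite{Oh}. Logarithmic cutoffs are a standard tool. So is the use of cutoffs with bounded energy and shrinking supports to show that a capacity vanishes; compare \cite[Section 4.7]{EG}. We claim no novelty for these devices.

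\subsection{Details about the proofs of Theorems \ref{ThmA} and \ref{ThmB}}\hfill

\subsubsection{\textbf{The original argument}}
In \cite{DS} the two theorems rest on separate computations. For the first, the authors build a sparse family of cubes on which the sparse indices of \cite{DMil} diverge. For the second, they design a vortex patch with four parameters, bound its Morrey norm separately in three ranges of scales, and compute its velocity and energy region by region.

\subsubsection{\textbf{Strategy of the proof}}
Two observations replace these steps.

The first is that one sequence proves both theorems. We write down functions $\psi_k$, radial around each cube of the $k$-th generation, such that
$$
\psi_k=a>0\ \text{ on }E,\qquad \|\nabla\psi_k\|_{L^2}=1,\qquad \psi_k\rightharpoonup0\ \text{ in }H^1 .
$$
Testing $\omega$ against $\psi_k$ shows that $\omega\notin H^{-1}_{loc}$. The same properties say that the steady flows $\nabla^\perp\psi_k$ converge weakly but not strongly.

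The second is that the vorticities need no scale-by-scale estimate. They satisfy
$$
|\Delta\psi_k|\le h_k*\omega,\qquad \sup_k\|h_k\|_{L^1}<\infty,
$$
so they inherit the Morrey bound from $\omega$ by translation invariance.

None of the results quoted above is used in the proofs.

\subsection{Consequences for $H^{-1}$-stability}\hfill

The space $M^{\log,\alpha}$ embeds compactly into $H^{-1}_{loc}$ for $\alpha>1$ \cite{LNT}. As noted in \cite{DS}, Theorem \ref{ThmA} rules out even an inclusion for $\alpha\le1$. Compactness also fails for sets bounded in $M^{\log,1}\cap H^{-1}$. In our construction this is immediate, since $\int\omega_k\psi_k\,dx=-1$ while $\psi_k\rightharpoonup0$ in $H^1$.

\subsection{Organization of the paper}\hfill

Section \ref{SecA} introduces $E$, $\omega$ and $\psi_k$ and proves Theorem \ref{ThmA}. Section \ref{SecB} proves Theorem \ref{ThmB}.

\section{Proof of Theorem \ref{ThmA}}\label{SecA}

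\subsection{Construction of the Cantor set and its measure}
Following \cite{DS}, let $l_0=1$ and $l_k=2^{-4^k}$ for $k\ge1$. Start from $\E_0=\{[0,1]^2\}$, and obtain $\E_k$ by replacing each cube of $\E_{k-1}$ with its four corner cubes of side $l_k$. Put
$$
E=\bigcap_{k\geq 0}\bigcup_{Q\in\E_k}Q .
$$
Let $\omega$ be the law of the point of $E$ obtained by choosing one of the four corners at every step, uniformly and independently. Thus $\omega(Q)=4^{-k}$ for each of the $4^k$ cubes $Q\in\E_k$.

From now on $k\ge1$. We have
\begin{equation}\label{Sep}
\operatorname{dist}(Q,Q')>2\sqrt{l_k}\qquad\text{for distinct }Q,Q'\in\E_k .
\end{equation}
Indeed, two cubes with the same parent are at distance at least $l_{k-1}-2l_k$. For $k=1$ this equals $\frac78>\frac12$. For $k\ge2$ it equals $s-2s^4>2s^2$, where $s=l_{k-1}\le\frac1{16}$. For cubes with different parents, \eqref{Sep} follows by induction.

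Let $x_Q$ be the centre of $Q\in\E_k$, and let $D_Q$ be the open disc $B(x_Q,\sqrt{l_k})$. By \eqref{Sep}, the discs of one generation have disjoint closures. Moreover
\begin{equation}\label{Incl}
Q\subset B(x_Q,\tfrac34l_k)\subset D_Q .
\end{equation}

\subsection{$\omega$ belongs to $M^{\log,1}$}\label{SecMorrey}
Let $P$ be a cube of side $s$. If $l_{k+1}<s\le l_k$ for some $k\ge1$, then by \eqref{Sep} it meets at most one cube of $\E_k$. Hence
$$
\omega(P)\le4^{-k},\qquad \log_+\frac1{|P|}\le2\log\frac1{l_{k+1}}=4^k\cdot8\log2 .
$$
If $s>l_1$, the same two bounds hold trivially with $k=0$. Therefore $\|\omega\|_{M^{\log,1}}\le1+8\log2$.

\subsection{Construction of the cutoffs}
Fix a smooth nondecreasing function $\eta$ on $\R$ that vanishes on $(-\infty,\frac12]$ and equals a constant $a>0$ on $[1,\infty)$. After multiplying it by a constant, we may assume that $2\pi\int_\R(\eta')^2=\log2$. Let $L_k=\log(1/l_k)=4^k\log2$, and define
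$$
\phi_k(x)=\eta\Big(\frac1{L_k}\log\frac1{|x|}\Big),\qquad
\psi_k(x)=\sum_{Q\in\E_k}\phi_k(x-x_Q).
$$
The function $\phi_k$ is smooth and radial. It equals $a$ for $|x|\le l_k$ and vanishes for $|x|\ge\sqrt{l_k}$. So the terms of $\psi_k$ have disjoint supports, all inside $B=B(0,2)$, and $\psi_k=a$ on $E$ by \eqref{Incl}.

The function $t=L_k^{-1}\log(1/|x|)$ is harmonic off the origin, and $|\nabla t|=(L_k|x|)^{-1}$. Hence
\begin{equation}\label{Deriv}
|\nabla\phi_k|^2=\frac{\eta'(t)^2}{L_k^2|x|^2},\qquad
\Delta\phi_k=\frac{\eta''(t)}{L_k^2|x|^2}.
\end{equation}
In polar coordinates $dr/r=-L_k\,dt$, so for every $Q\in\E_k$,
\begin{equation}\label{Energy}
\int_{D_Q}|\nabla\psi_k|^2\,dx=\frac{2\pi}{L_k}\int_\R\eta'(t)^2\,dt=4^{-k}=\omega(D_Q).
\end{equation}
Summing over $Q$ gives $\|\nabla\psi_k\|_{L^2}=1$. Also $\|\psi_k\|_{L^2}^2\le\pi a^2\,4^kl_k\to0$. Consequently
\begin{equation}\label{Weak}
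\psi_k\rightharpoonup0\quad\text{in }H^1_0(B).
\end{equation}

\subsection{$\omega$ does not belong to $H^{-1}_{loc}$}
If it did, \eqref{Weak} would give $\int\psi_k\,d\omega\to0$. But $\psi_k=a$ on $E$, so $\int\psi_k\,d\omega=a>0$ for every $k$. \qed

\section{Proof of Theorem \ref{ThmB}}\label{SecB}

\subsection{Construction of the steady flows}
With $\nabla^\perp=(-\partial_2,\partial_1)$, set
$$
u_k=\nabla^\perp\psi_k,\qquad \omega_k=\operatorname{curl}u_k=\Delta\psi_k .
$$
Write $r=|x|$, and let $\phi_k'$ denote the radial derivative. The divergence-free field $v=\nabla^\perp\phi_k=\phi_k'(r)\,x^\perp/r$ satisfies
$$
v\cdot\nabla v=-\phi_k'(r)^2\,\frac{x}{r^2}=-\nabla q,\qquad
q(x)=-\int_r^\infty\phi_k'(s)^2\,\frac{ds}s .
$$
Both $v$ and $q$ are smooth and vanish for $r\ge\sqrt{l_k}$. Their translates to the centres $x_Q$ therefore have disjoint supports, and $u_k$ is a steady solution of \eqref{Euler} with pressure $\sum_{Q\in\E_k}q(x-x_Q)$.

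\subsection{$\{u_k\}$ converges weakly, but not strongly}
We have $\|u_k\|_{L^2}=\|\nabla\psi_k\|_{L^2}=1$, while $u_k\rightharpoonup0$ in $L^2$ by \eqref{Weak}. This proves (ii).

\subsection{$\{\omega_k\}$ is bounded in $M^{\log,1}$}
Let $m=\|\eta''\|_{L^\infty}$ and
$$
h_k(z)=\frac{4^{k+1}m}{L_k^2|z|^2}\,\mathbf 1_{\{l_k/4\le|z|\le1\}} .
$$
Since $\log4\le L_k$,
$$
\|h_k\|_{L^1}=\frac{2\pi\,4^{k+1}m}{L_k^2}\,(L_k+\log4)\le\frac{16\pi m}{\log2}.
$$
We claim that
\begin{equation}\label{Point}
|\Delta\phi_k(x-x_Q)|\le4^{-k}h_k(x-y)\qquad\text{for all }Q\in\E_k,\ y\in Q,\ x\in\R^2 .
\end{equation}
The left side vanishes unless $r=|x-x_Q|$ lies in $[l_k,\sqrt{l_k}]$. In that case \eqref{Incl} gives $|y-x_Q|\le\frac34r$, so $l_k/4\le|x-y|\le2r\le1$. Then \eqref{Point} follows from \eqref{Deriv} and $r^{-2}\le4|x-y|^{-2}$.

Integrate \eqref{Point} over $y\in Q$ with respect to $\omega$, recall that $\omega(Q)=4^{-k}$, and sum over $Q$. The result is
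$$
|\omega_k|\le h_k*\omega .
$$
Thus $|\omega_k|(P)\le\int h_k(z)\,\omega(P-z)\,dz$ for every cube $P$, and by Subsection \ref{SecMorrey},
$$
\|\omega_k\|_{M^{\log,1}}\le\|h_k\|_{L^1}\|\omega\|_{M^{\log,1}}\le\frac{16\pi m}{\log2}\,(1+8\log2).
$$
Each $\omega_k$ is smooth and compactly supported, hence a vortex sheet. It takes both signs, because $\int\omega_k\,dx=0$ and $\int\omega_k\psi_k\,dx=-1$. This proves (i).

\subsection{Identification of the reduced defect measure}
By \eqref{Energy}, the probability measures $|u_k|^2\,dx$ and $\omega$ both give mass $4^{-k}$ to each of the $4^k$ disjoint discs $D_Q$, $Q\in\E_k$. Hence, for bounded uniformly continuous $f$,
$$
\bigg|\int f\,|u_k|^2\,dx-\int f\,d\omega\bigg|\le\sup_{|x-y|\le2\sqrt{l_k}}|f(x)-f(y)|\longrightarrow0 .
$$
So $|u_k|^2\,dx\to\omega$ weakly. The portmanteau theorem \cite[Theorem 2.1]{Bil} says that if probability measures $\nu_k$ converge weakly to $\nu$, then $\liminf\nu_k(G)\ge\nu(G)$ for open $G$ and $\limsup\nu_k(F)\le\nu(F)$ for closed $F$. This gives the inequalities in \eqref{Compare}.

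A line parallel to an axis meets at most two of the four children of any cube. It therefore meets at most $2^k$ cubes of $\E_k$, and has $\omega$-measure at most $2^{-k}$ for every $k$. Thus $\omega(\partial P)=0$ for every cube $P$, and $\theta(P)=\omega(P)$.

\subsection{Description of the concentration sets}
Let $A$ be open. If $\omega(A)=0$, then $\theta(K)\le\omega(K)=0$ for every compact $K\subset A$. If $\omega(A)>0$, write $A$ as a countable union of cubes. One of them satisfies $\theta(P)=\omega(P)>0$. This completes the proof of (iii).

Finally, $\theta(\R^2)=1$, while \eqref{Compare} gives $\theta(\R^2\setminus U)\le\omega(\R^2\setminus U)=0$ for every open $U\supset E$. So $E$ is a concentration set. It is covered by the open discs $D_Q$, $Q\in\E_k$, and for every $\gamma>0$,
$$
\sum_{Q\in\E_k}(\operatorname{diam}D_Q)^\gamma=4^k\big(2\sqrt{l_k}\big)^\gamma\longrightarrow0 .
$$
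Hence $E$ has Hausdorff dimension zero, which proves (iv). \qed

\end{document}
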